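\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\id}{\mathrm{id}}


\title[Jordan property for Moishezon spaces]{A direct proof of the Jordan property for automorphism groups of Moishezon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the automorphism group of a Moishezon space
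is Jordan, using one coherent sheaf on the Albanese variety.
\end{abstract}

\maketitle

\section{Introduction}

Finite groups of automorphisms of a compact complex space often behave like
finite groups of matrices. A group $\Gamma$ is called \emph{Jordan}
\cite[Definition~2.1]{Popov2011} if each of its finite subgroups has a normal
abelian subgroup whose index is bounded in terms of $\Gamma$ alone.
The name comes from the theorem of C.~Jordan that $\GL_N(\CC)$ has this
property, see \cite[Theorem~36.13]{CurtisReiner}.
Sh.~Meng and D.-Q.~Zhang \cite{MengZhang} established it for automorphism groups
of projective varieties, and J.~H.~Kim \cite{Kim} for those of compact K\"ahler
manifolds. For groups of birational selfmaps it may fail already in dimension
two~\cite{Zarhin}.

A reduced irreducible compact complex space $X$ is \emph{Moishezon} if it carries
$\dim X$ algebraically independent meromorphic functions. Equivalently, there is a
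birational morphism to $X$ from a smooth projective variety~\cite{Moishezon}.
Yu.~Prokhorov and C.~Shramov \cite[Theorem~2]{PS} proved that $\Aut(X)$ is Jordan
if $X$ is a Moishezon space of dimension three. They combined the maximal rationally
connected fibration and projectivity criteria with \cite{MengZhang} and with
theorems on birational selfmaps of non-uniruled and rationally connected varieties.

Sh.~Meng, F.~Perroni and D.-Q.~Zhang \cite{MPZ} extended this to all spaces in
Fujiki's class~$\mathcal{C}$, and theirs is the simplest earlier proof that we know.
It uses non-K\"ahler loci of big classes (see \cite{DemaillyPaun}, \cite{Boucksom})
to find an invariant K\"ahler submanifold, and applies the K\"ahler case to the
compactified normal bundle. Another proof, due to J.~Jia and Sh.~Meng \cite{JiaMeng},
goes through an equivariant K\"ahler model. For Moishezon manifolds one can also use
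the equivariant projective model of P.~Bakhtary~\cite{Bakhtary}.
All these arguments are reductions to the projective or the K\"ahler case.
That case in turn relies on a finiteness theorem for the components of the
automorphism group (see \cite{Fujiki}, \cite{Lieberman}) and on the structure theory
of algebraic groups or Lie groups (see \cite{MengZhang}, \cite{Popov2018}).

In this note we deduce the result directly from Jordan's theorem, by writing down
linear representations of bounded dimension.

\begin{theorem}\label{theorem:main}
Let $X$ be a Moishezon compact complex space of any dimension. Then there is
an integer $N$ such that every finite subgroup of $\Aut(X)$ is isomorphic to a subgroup
of $\GL_N(\CC)$. In particular, the group $\Aut(X)$ is Jordan.
\end{theorem}

Only the proof is new: the statement can also be obtained from \cite{JiaMeng}
and~\cite{Popov2018}. For smooth $X$, we take the Albanese map $a\colon X\to A$
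and a line bundle $L$ that defines a birational map of $X$. The representations are
the cohomology groups of the sheaves $\cEnd(a_*L)\otimes Q$ for finitely many
$Q\in\Pic^0(A)$.

Besides the theorems of Jordan and Minkowski, we need only
equivariant resolution of singularities, the Albanese map, and textbook facts on
coherent sheaves. There is no induction and no division into cases, currents do not
appear, and $\Aut(X)$ is treated as an abstract group. The projective case is not used, so
we also get a new proof of the theorem of Meng and Zhang over~$\CC$.
Unlike \cite{MPZ} and \cite{JiaMeng}, we do not treat spaces in
class~$\mathcal{C}$ that are not Moishezon.

\section{Some sheaves on abelian varieties}

This section contains two lemmas on coherent sheaves on a complex abelian
variety~$A$. We put $q=\dim A$ (the case $q=0$ is allowed), and
write $H^*$ for the direct sum of all cohomology groups. For a compact complex
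manifold, $\Pic^0$ stands for the group of line bundles whose first Chern class in
integral cohomology is zero.

The first lemma is a well-known consequence of Mukai's duality \cite{Mukai1981},
see for instance \cite[\S1.2]{ChenHacon}. We include a direct proof, modelled on the
computations in \cite[\S8 and~\S16]{Mumford}.

\begin{lemma}\label{lemma:nonvanishing}
Let $\cF$ be a non-zero coherent sheaf on $A$. Then
$H^*(A,\cF\otimes Q)\neq 0$ for some $Q\in\Pic^0(A)$.
\end{lemma}

\begin{proof}
Take a line bundle $M$ so ample that both $M$ and $\cF\otimes M$ have
non-zero sections. By Serre duality, $H^q(A,M^{-1})\neq 0$.
Let $p_1,p_2,m\colon A\times A\to A$ be the two projections and the addition, and set
$$
\cG=p_1^*(\cF\otimes M)\otimes m^*M^{-1}.
$$
Since $(p_1,m)$ is an automorphism of $A\times A$, the K\"unneth formula gives
$$
H^q(A\times A,\cG)\supset H^0(A,\cF\otimes M)\otimes H^q(A,M^{-1})\neq 0.
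$$
By the Leray spectral sequence, $R^ip_{2*}\cG\neq 0$ for some $i$.
The sheaf $\cG$ is flat with respect to $p_2$, being a twist of $p_1^*\cF$ by a
line bundle. So by cohomology and base change \cite[\S5]{Mumford} its restriction to some
fiber $A\times\{y\}$ has non-zero cohomology. This restriction is
$\cF\otimes M\otimes t^*M^{-1}$, where $t$ is the translation by $y$, and
$M\otimes t^*M^{-1}$ belongs to $\Pic^0(A)$.
\end{proof}

\begin{definition*}
Let $\cF$ be a coherent sheaf on $A$. An \emph{action} of a group $G$ on the pair
$(A,\cF)$ consists of a homomorphism $g\mapsto t_g$ from $G$ to the group of
translations of $A$, and of isomorphisms $\theta_g\colon t_g^*\cF\to\cF$ such that
$$
\theta_{gh}=\theta_h\circ t_h^*\theta_g.
$$
The action is \emph{faithful} if the equalities $t_g=\id$ and $\theta_g=\id$ together
imply $g=1$.
\end{definition*}

Such an action induces a linear (right) action of $G$ on $H^*(A,\cF)$, in which $g$ acts
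as the pull-back by $t_g$ followed by $\theta_g$.

\begin{lemma}\label{lemma:linear}
For every coherent sheaf $\cF$ on $A$ there is a positive integer $N$ such that every
finite group acting faithfully on $(A,\cF)$ embeds into $\GL_N(\CC)$.
\end{lemma}

\begin{proof}
For $Q\in\Pic^0(A)$, the space $W_Q=H^*(A,\cF\otimes Q)$ is a module over the
algebra $\End(\cF)$. This algebra is finite-dimensional, so the intersection of the
annihilators of all $W_Q$ equals the intersection of finitely many of them.
Fix $Q_1,\ldots,Q_r$ such that any endomorphism of $\cF$ that annihilates
$$
W=W_{Q_1}\oplus\ldots\oplus W_{Q_r}
$$
annihilates every $W_Q$.

Let a finite group $G$ act faithfully on $(A,\cF)$, and let $B\subset A$ be the
group of the translations $t_g$. The dual of the isogeny $A\to A/B$ is surjective,
so each $Q_j$ is a pull-back from $A/B$. Thus $G$ acts on $(A,Q_j)$ through $B$.
Hence it acts on $(A,\cF\otimes Q_j)$, and we obtain a homomorphism
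$$
G\longrightarrow B\times\GL(W).
$$

Let $g$ lie in its kernel. Then $t_g=\id$, so $g$ acts trivially on each $Q_j$,
and acts on $W$ as the element $\theta_g\in\End(\cF)$.
Therefore $\theta_g-\id$ annihilates $W$, and hence every $W_Q$.
Since $\theta_g$ has finite order, $\cF$ is the direct sum of its
eigensheaves $\cF_\lambda$, $\lambda\in\CC^*$. On the summand
$H^*(A,\cF_\lambda\otimes Q)$ of $W_Q$ the element $\theta_g$ acts as multiplication
by $\lambda$. If $\lambda\neq 1$, this summand must vanish for all $Q$, and so
$\cF_\lambda=0$ by Lemma~\ref{lemma:nonvanishing}. Thus $\theta_g=\id$, and $g=1$.

As an abstract group, $A\cong(S^1)^{2q}$ embeds into $\GL_{2q}(\CC)$.
So any positive integer $N\geqslant 2q+\dim W$ has the required property.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}

It remains to produce a sheaf to which Lemma~\ref{lemma:linear} applies.
As in the earlier proofs, we begin by resolving the singularities.

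\begin{theorem}[{\cite[\S13]{BierstoneMilman}}]\label{theorem:resolution}
For a reduced irreducible compact complex space $X$ there exist a compact complex
manifold $\tilde X$ and a bimeromorphic morphism $\tilde X\to X$ such that every
automorphism of $X$ lifts to an automorphism of~$\tilde X$.
\end{theorem}

The lifts are unique, so $\Aut(X)$ is a subgroup of $\Aut(\tilde X)$. Also,
$\tilde X$ is Moishezon if $X$ is. Thus from now on we assume that $X$ is a
connected Moishezon manifold.

Let $a\colon X\to A$ be the Albanese map. We need its standard properties,
cf.~\cite[\S9]{Ueno}:
\begin{itemize}
\item[(i)] $A$ is an abelian variety, and for every $g\in\Aut(X)$ there is a unique
automorphism $t_g$ of the variety $A$ such that $a\circ g=t_g\circ a$;
\item[(ii)] the maps $a^*\colon H^1(A,\ZZ)\to H^1(X,\ZZ)$ and
$a^*\colon\Pic^0(A)\to\Pic^0(X)$ are isomorphisms.
\end{itemize}
These are classical for a smooth projective variety $Y$, and they pass to $X$ along a
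birational morphism $Y\to X$. Indeed, the Albanese map of $Y$ descends to $X$,
because a meromorphic map from a manifold to a complex torus is holomorphic. Moreover,
a bimeromorphic morphism of compact manifolds induces isomorphisms on
$H^1(-,\ZZ)$ and $H^1(-,\cO)$, and hence on their quotient $\Pic^0$.

Denote by $\Gamma$ the kernel of the action of $\Aut(X)$ on
$$
\Lambda=H^1(X,\ZZ)\oplus H^2(X,\ZZ).
$$
For $g\in\Gamma$ the automorphism $t_g$ acts trivially on $H^1(A,\ZZ)$, so it is a
translation. A line bundle on $X$ is preserved by $\Gamma$ only up to twists by
$\Pic^0(A)$. In the next lemma we remove the twists by passing to endomorphisms,
a device familiar from Mukai's work on semi-homogeneous bundles~\cite{Mukai1978}.

\begin{lemma}\label{lemma:sheaf}
There is a coherent sheaf $\cF$ on $A$ such that $\Gamma$ acts faithfully
on~$(A,\cF)$.
\end{lemma}

\begin{proof}
Choose meromorphic functions $f_1,\ldots,f_n$ on $X$ such that the map
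$$
(1:f_1:\ldots:f_n)\colon X\dashrightarrow\PP^n
$$
is birational onto its image. Let $D$ be the sum of their polar divisors, and let
$L=\cO_X(D)$. Then $f_i=s_i/s_0$ for some $s_0,\ldots,s_n\in H^0(X,L)$. Set
$$
\cE=a_*L,\qquad \cF=\cEnd(\cE).
$$
These sheaves are coherent because $a$ is proper.

Let $g\in\Gamma$. Since $c_1(g^*L)=c_1(L)$, by (ii) there exist
$P_g\in\Pic^0(A)$ and an isomorphism
$$
\psi_g\colon g^*L\longrightarrow L\otimes a^*P_g.
$$
The pair $(P_g,\psi_g)$ is unique up to an isomorphism of $P_g$, because $a^*$ is
injective on $\Pic^0(A)$ and the automorphisms of a line bundle on $X$ are constants.
We have $a_*g^*L=t_g^*\cE$ by (i). So, by the projection formula, $a_*\psi_g$ is an
isomorphism
$$
\varphi_g\colon t_g^*\cE\longrightarrow\cE\otimes P_g.
$$
Conjugation by $\varphi_g$ gives an isomorphism
$$
\theta_g\colon t_g^*\cF=\cEnd(t_g^*\cE)\longrightarrow
\cEnd(\cE\otimes P_g)=\cF
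$$
that does not depend on the choice of $(P_g,\psi_g)$. For a product $gh$ we may
choose
$$
P_{gh}=P_h\otimes t_h^*P_g,\qquad \psi_{gh}=(\psi_h\otimes\id)\circ h^*\psi_g,
$$
which shows that $\theta_{gh}=\theta_h\circ t_h^*\theta_g$. Thus $\Gamma$ acts on
$(A,\cF)$.

Suppose that $t_g=\id$ and $\theta_g=\id$. We may regard $\cE$ as a coherent sheaf on the
reduced subvariety $Z=a(X)$. Choose a point $z\in Z$ where the stalk
$\cE_z$ is a free $\cO_{Z,z}$-module (a general point will do), and trivialize $P_g$
near $z$. Then $\varphi_g$ becomes an automorphism of $\cE_z$. Since $\theta_g=\id$, it
commutes with all endomorphisms of this free module, so it is the multiplication by a
unit $u\in\cO_{Z,z}$. Applying this to the germs of $s_0,\ldots,s_n\in H^0(A,\cE)$,
we get
$$
\psi_g(g^*s_i)=(u\circ a)\,s_i,\qquad i=0,\ldots,n,
$$
in a neighborhood of $a^{-1}(z)$. Taking ratios, we see that $g^*f_i=f_i$ on a
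non-empty open subset of $X$, and therefore on the whole of $X$. By the choice of the
functions $f_i$, this means that $g=\id$.
\end{proof}

By Lemmas~\ref{lemma:linear} and~\ref{lemma:sheaf}, all finite subgroups of $\Gamma$
embed into $\GL_{N_0}(\CC)$ for one positive integer $N_0$.

We return to $\Aut(X)$ in the usual way (cf.\ \cite{PS}, \cite{MPZ}). Minkowski's theorem says that
for each $k$ the finite subgroups of $\GL_k(\ZZ)$ have bounded order, see~\cite{Serre}.
The abelian group $\Lambda$ is finitely generated, so only finitely many of its automorphisms
are trivial modulo torsion. Hence the orders of finite subgroups of $\Aut(\Lambda)$
are bounded by some integer~$c$.

Now let $G\subset\Aut(X)$ be a finite subgroup. Then $G\cap\Gamma$ has index at most
$c$ in $G$, and has a faithful representation of dimension $N_0$. The induced
representation of $G$ is faithful and has dimension at most $cN_0$. Thus $G$ embeds into
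$\GL_N(\CC)$ with $N=cN_0$. By Jordan's theorem the group $\Aut(X)$ is Jordan, and
Theorem~\ref{theorem:main} is proved.

\end{document}
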